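\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Almost Optimal Covering for $k$-Extendible Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of covering a base of a matroid with as few feasible sets of a $k$-extendible system as possible. Its special cases include coloring a $k$-extendible system, finding independent transversals, and assigning jobs to machines with $k$-extendible constraints. Repeating the greedy algorithm gives an $O(k \log n)$-approximation, and as far as we know, ratios independent of the ground set size $n$ were available only for subclasses such as intersections of matroids. We give a deterministic $O(k \log k)$-approximation for all $k$-extendible systems, and a randomized algorithm that uses $O(k \cdot OPT + \log^2 n)$ sets. A factor of $\Omega(k)$ is unavoidable with polynomially many oracle queries, so the optimal asymptotic ratio is $\Theta(k)$. The deterministic algorithm also handles costs, yields an algorithmic Hall-type theorem for $k$-extendible systems, and colors such systems online with at most $n/2$ recolorings in total.

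\medskip
\noindent \textbf{Keywords:} $k$-extendible systems, matroid intersection, coloring, independent transversals, approximation algorithms
\end{abstract}

\section{Introduction} \label{sec:introduction}

A constraint on the subsets of a ground set $\cN$ gives rise to two basic tasks. In the \emph{packing} task one looks for a single feasible set that is as valuable as possible. In the \emph{covering} task a requirement has to be met in full, and one looks for the fewest feasible sets that together meet it. For matroid constraints both tasks are well understood. The greedy algorithm solves the first, and the matroid partition and intersection theorems of Edmonds~\cite{E65,E70} solve the second.

Mestre~\cite{M06} introduced \emph{$k$-extendible systems} as a common generalization of many constraints on which the greedy algorithm does well. They include intersections of $k$ matroids, matchings in $k$-uniform hypergraphs, matroid $k$-parity, and knapsacks whose item sizes differ by a factor of at most $k$. Much is known about packing in this class. The greedy algorithm is a $k$-approximation~\cite{J76,KH78,M06}, and Feldman, Harshaw and Karbasi~\cite{FHK17} showed that this is optimal. Feldman and Haba~\cite{FH19} showed that a ratio of $O(k \log k)$ is possible even in one pass over a stream. Thus, for packing, the single exchange axiom that defines the class gives a ratio that depends only on $k$.

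In this paper we show that the same holds for covering. We study the \emph{base covering} problem. Its input is a matroid $\cM$ and a $k$-extendible system over the same $n$ elements, and its goal is to find a base of $\cM$ and a partition of this base into as few feasible sets as possible. We denote the optimal number of sets by $OPT$. When $\cM$ is the free matroid, the problem is to \emph{color} the $k$-extendible system, that is, to partition all of $\cN$ into feasible sets. When $\cM$ is a partition matroid, the problem is to pick a representative from each of several classes. This case includes assigning jobs to unrelated machines, where the batches of jobs that each machine can run together form a $k$-extendible system, so as to minimize the number of rounds.

The obvious algorithm extracts greedy solutions one after the other. Each of them covers an $\Omega(1/(k \cdot OPT))$ fraction of what is missing, which leads to a ratio of $O(k \log n)$. We are not aware of a better ratio for general $k$-extendible systems for any $k \geq 2$. The dependence on $n$ has been removed for graphs, hypergraphs and intersections of matroids (see Section~\ref{ssc:related}). However, the algorithms for these cases use either the fact that conflicts involve only pairs of elements, or the span functions of the individual matroids, and a $k$-extendible system offers neither. Our first result removes the dependence on $n$ for the entire class.

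\begin{theorem} \label{thm:main}
There is a deterministic polynomial time $O(k \log k)$-approximation algorithm for base covering. Moreover, suppose we are given non-negative costs $c$ on the elements, a value $\eps \in (0,1]$ and an integer $\chi \geq OPT$. Let $O$ be a cheapest base among those that are unions of $\chi$ feasible sets. Then one can find, in time polynomial in the input size and $1/\eps$, a base of cost at most $(1+\eps) \cdot c(O)$ and a partition of it into $O(\eps^{-1} \chi k \log k)$ feasible sets.
\end{theorem}

Our second result trades the factor of $\log k$ for an additive term, and our third result shows that the remaining factor of $k$ is necessary.

\begin{theorem} \label{thm:randomized}
There is a randomized algorithm for base covering that runs in expected polynomial time and always uses $O(k \cdot OPT + \log^2 n)$ feasible sets.
\end{theorem}

\begin{theorem} \label{thm:hardness}
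Fix $k \geq 1$ and $\alpha < k/4$. No algorithm making polynomially many oracle queries colors every $k$-extendible system, with probability at least $1/2$, using at most $\alpha \cdot OPT + o(\sqrt{n})$ colors.
\end{theorem}

Hence, the optimal asymptotic ratio for base covering is $\Theta(k)$, and the ratio of Theorem~\ref{thm:main} is within a factor of $O(\log k)$ of optimal. We do not know whether a ratio of $O(k)$ is possible without an additive term.

The algorithm behind Theorem~\ref{thm:main} has two more consequences. Under a condition similar to those of Hall and Rado, it finds a base that is itself feasible (Corollary~\ref{cor:hall}). It also colors elements that arrive online with $O(k \log k) \cdot OPT$ colors, while making at most $n/2$ recolorings during the first $n$ arrivals (Proposition~\ref{prop:online}). We note that, unlike the algorithm of~\cite{FH19}, our algorithms are not small-space streaming algorithms.

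Both of our algorithms rest on one property of $k$-extendible systems. Suppose that a feasible set changes over time by insertions and deletions. Then the elements that it blocks \emph{at any time} contain no feasible set larger than $k$ times the number of insertions. This cumulative bound replaces the span function of a matroid. It lets us give a higher priority to elements that get blocked, and never take the priority back.

\subsection{Additional Related Work} \label{ssc:related}

Haxell~\cite{H95} and Aharoni and Haxell~\cite{AH00} proved Hall-type theorems for hypergraphs. Aharoni and Berger~\cite{AB06} gave a topological condition for a simplicial complex to contain a base of a matroid, and used it to color intersections of matroids. These proofs do not give efficient algorithms. Algorithmic versions of Haxell's theorem were found by Annamalai~\cite{A16} for hypergraphs and by Graf and Haxell~\cite{GH20} for graphs with no large induced star.

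For coloring the intersection of $k$ matroids, each given by its own oracle, Arndt et al.~\cite{AMPSZ26} obtained a ratio of $k(k-1)$. Adamczyk et al.~\cite{AAMPZ26} obtained $O(k)$ when one of the matroids needs $\Omega(k \log (nk))$ colors, and very recent preprints~\cite{List26,Tensor26} get a ratio linear in $k$ with no such condition. Thus, our results do not improve on the state of the art in this special case. For base covering with $k$ matroids and $OPT = 1$, Linhares et al.~\cite{LOSZ20} find a base, with no loss in cost, that splits into $k$ independent sets in each matroid separately. Coloring this base by~\cite{List26} gives $O(k^2)$ feasible sets, which Theorem~\ref{thm:main} improves to $O(k \log k)$ in the unweighted case.

We borrow several ideas. Tracking a shrinking copy of a fixed feasible set is the usual way to analyze $k$-extendible systems~\cite{FH19,FHK17,M06}, and Lemma~\ref{lem:walk} only adds the observation that deletions are free. Splitting geometric levels modulo $\log k$ is the idea behind the reduction of Feldman and Haba~\cite{FH19}. Their levels come from the input weights, while ours are created by the algorithm, as in push-relabel methods~\cite{FM12}. The priorities in Section~\ref{sec:randomized} are built in a way modeled on the online contention resolution scheme of Feldman, Svensson and Zenklusen~\cite{FSZ16} for matroids. The plan of coloring in rounds so that the remaining elements become sparser appears in~\cite{AAMPZ26,AMPSZ26}. Finally, the hard instances of Theorem~\ref{thm:hardness} adapt those of~\cite{FHK17}.

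\section{Preliminaries and Notation} \label{sec:preliminaries}

We write $S + u$ for $S \cup \{u\}$ and $S - u$ for $S \setminus \{u\}$. For a vector $x$ indexed by $\cN$, we write $x(S)$ for $\sum_{u \in S} x_u$. An \emph{independence system} is a pair $(\cN, \cI)$, where $\cI$ is a non-empty family of subsets of $\cN$ that is closed under taking subsets. We call the sets of $\cI$ \emph{feasible}, and denote by $r(A)$ the size of a largest feasible subset of $A$.

\begin{definition}
An independence system $(\cN, \cI)$ is \emph{$k$-extendible} if whenever $S \subseteq T \in \cI$, $u \notin T$ and $S + u \in \cI$, there is a set $Y \subseteq T \setminus S$ with $|Y| \leq k$ and $(T \setminus Y) + u \in \cI$.
\end{definition}

The words \emph{base}, \emph{rank} and \emph{span} always refer to the matroid $\cM$, and $m \geq 1$ denotes its rank. Both $\cI$ and $\cM$ are accessed through independence oracles. We assume that $n = |\cN| \geq 2$ and that $k, \chi \leq n$. We also assume that every singleton is feasible, since other elements belong to no solution and can be deleted.

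The \emph{demand} $d(A)$ of a set $A \subseteq \cN$ is the minimum of $|G \cap A|$ over all bases $G$. Equivalently, $d(A) = m - \rank(\cN \setminus A)$. We call $A$ a \emph{$\beta$-obstacle} if $r(A) < \beta \cdot d(A)$. If a base $O$ is a union of $\chi$ feasible sets, then every set $A$ obeys
\begin{equation} \label{eq:necessary}
	d(A) \leq |O \cap A| \leq \chi \cdot r(A) \enspace.
\end{equation}
In particular, a $(1/\chi)$-obstacle proves that $OPT > \chi$.

We need two facts about $k$-extendible systems. The first is a special case of Lemma~4.3 of~\cite{FH19}. It shows that the set $Y$ in the definition can be found greedily.

\begin{observation} \label{obs:evict}
If $T \in \cI$, $u \notin T$, and $T'$ is a maximal feasible subset of $T + u$ that contains $u$, then $|T \setminus T'| \leq k$.
\end{observation}
\begin{proof}
Applying the definition with $S = T' - u$ gives a set $Y \subseteq T \setminus T'$ of size at most $k$ such that $(T \setminus Y) + u$ is feasible. This set contains $T'$, and so maximality implies $Y = T \setminus T'$.
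\end{proof}

To state the second fact, we say that a feasible set $S$ \emph{blocks} an element $u$ if $S + u \notin \cI$. Every feasible superset of $S$ then blocks $u$ too. A \emph{walk} is a sequence $W = (S_0, S_1, \dotsc, S_\tau)$ of feasible sets with $S_0 = \varnothing$. Its \emph{length} is $\len(W) = \sum_{i = 1}^\tau |S_i \setminus S_{i-1}|$, and $B(W)$ is the set of elements blocked by at least one set of $W$.

We can always pass from $S_{i-1}$ to $S_i$ by first deleting elements one at a time and then inserting elements one at a time. Every intermediate set is a subset of $S_{i-1}$ or of $S_i$, so adding these sets to the walk changes neither $\len(W)$ nor $B(W)$. We call a walk in which every step inserts or deletes a single element \emph{elementary}.

\begin{lemma} \label{lem:walk}
Every walk $W$ obeys $r(B(W)) \leq k \cdot \len(W)$.
\end{lemma}
\begin{proof}
Assume that $W$ is elementary, and let $O_0$ be a feasible subset of $B(W)$. We construct sets $O_0 \supseteq O_1 \supseteq \dotsb \supseteq O_\tau$ such that $S_i \cup O_i$ is feasible for every $i$. If step $i$ deletes an element, or inserts an element of $O_{i-1}$, we set $O_i = O_{i-1}$. Otherwise, it inserts an element $u \notin S_{i-1} \cup O_{i-1}$. In this case we apply the definition with $S = S_{i-1}$ and $T = S_{i-1} \cup O_{i-1}$, and set $O_i = O_{i-1} \setminus Y$.

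By construction, $|O_\tau| \geq |O_0| - k \cdot \len(W)$. An element of $O_\tau$ belongs to every $O_i$, and hence no set of $W$ blocks it. Since $O_\tau \subseteq B(W)$, the set $O_\tau$ must be empty.
\end{proof}

\paragraph{Paper Organization:} Section~\ref{sec:reduction} reduces the problem with costs to the task of finding either a solution or an obstacle. Section~\ref{sec:algorithm} gives an algorithm for this task and proves Theorem~\ref{thm:main}. Section~\ref{sec:randomized} proves Theorem~\ref{thm:randomized}. The online algorithm appears in Appendix~\ref{app:online}, and Theorem~\ref{thm:hardness} is proved in Appendix~\ref{app:hardness}.

\section{Reduction to the Unweighted Problem} \label{sec:reduction}

In this section we show that costs can be ignored by an algorithm that explains its failures with obstacles.

\begin{reduction} \label{red:costs}
Let $c$, $\chi$, $\eps$ and $O$ be as in Theorem~\ref{thm:main}, and let $\delta = \eps/3$. Suppose that a polynomial time algorithm $ALG$ returns, for every matroid and $k$-extendible system, either a base partitioned into $L$ feasible sets or a $(\delta/\chi)$-obstacle. Then one can find, in time polynomial in the input size and $1/\eps$, a base of cost at most $(1+\eps) \cdot c(O)$ partitioned into $L$ feasible sets.
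\end{reduction}

The reduction tries each of the at most $n$ possible values for the largest cost $c_{\max}$ of an element of $O$, and returns the cheapest base found. For each value it deletes the more expensive elements, and skips the value if the remaining elements contain no base. It then rounds the costs to $c'(u) = \lfloor c(u)/\eta \rfloor$, where $\eta = \delta c_{\max}/m$ (if $c_{\max} = 0$, it sets $c' = 0$), and runs Algorithm~\ref{alg:costs}.

This algorithm keeps an integral vector $\pi$ of penalties. Let $\mu(\pi)$ be the minimum cost of a base with respect to $c' + \pi$. It is well known that the bases attaining this minimum are the bases of a matroid, which we denote by $\cM_\pi$. The greedy algorithm provides an independence oracle for $\cM_\pi$, because it finds the cheapest base containing any given independent set.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Penalize the Obstacles}} \label{alg:costs}
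Let $\pi \gets 0$.\\
\For{$\lceil 2m^2/\delta \rceil + 1$ iterations}
{
	Run $ALG$ with the matroid $\cM_\pi$.\\
	\lIf{$ALG$ returns a partitioned base}{\Return{it}.}
	Let $A$ be the obstacle returned, and increase $\pi_u$ by $1$ for every $u \in A$.
}
\end{algorithm}

The next lemma completes the proof of Reduction~\ref{red:costs}.

\begin{lemma}
For the correct value of $c_{\max}$, Algorithm~\ref{alg:costs} returns a base $G$ with $c(G) \leq (1+\eps) \cdot c(O)$.
\end{lemma}
\begin{proof}
Consider an iteration in which $ALG$ returns an obstacle $A$, and let $d \geq 1$ be the demand of $A$ in $\cM_\pi$. Sort the elements by $c' + \pi$, breaking ties so that elements of $A$ come last, and let $G^*$ be the greedy base for this order. Since $c' + \pi$ is integral, the order remains sorted after the penalties on $A$ are increased. Hence, $G^*$ is a cheapest base both before and after the increase, and $\mu(\pi)$ grows by $|G^* \cap A| \geq d$. In contrast, $\pi(O)$ grows only by $|O \cap A| \leq \chi \cdot r(A) < \delta d$.

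Let $\sigma$ be the sum of these demands over the iterations completed so far. We get
\[
	\sigma \leq \mu(\pi) \leq c'(O) + \pi(O) \leq c'(O) + \delta \sigma \enspace,
\]
and therefore both $\sigma$ and $\mu(\pi)$ are at most $c'(O)/(1-\delta) \leq 2m^2/\delta$. Every obstacle adds at least $1$ to $\sigma$, so some iteration returns a base $G$. This base obeys $c'(G) \leq \mu(\pi)$, which gives
\[
	c(G) \leq \eta \cdot c'(G) + \eta m \leq \frac{c(O)}{1-\delta} + \delta \cdot c(O) \leq (1 + 3\delta) \cdot c(O) \enspace. \qedhere
\]
\end{proof}

\section{Algorithm} \label{sec:algorithm}

In this section we present the deterministic algorithm. The following proposition states its guarantee.

\begin{proposition} \label{prop:levels}
Let $p, t \geq 1$ be integers, and let $\gamma \in (0, 1/2]$ obey $(k+1)\gamma^p \leq 1/2$. There is an algorithm, running in time polynomial in $n$, $p$ and $t$, that returns either a base partitioned into $pt$ feasible sets or a $\frac{2k}{\gamma t}$-obstacle.
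\end{proposition}

We first derive Theorem~\ref{thm:main} from it. Given $\beta \in (0,1]$, choose $\gamma = 1/2$, $p = \lceil \log_2(2k+2) \rceil$ and $t = \lceil 4k/\beta \rceil$. The algorithm then returns either a base partitioned into $O(\beta^{-1} k \log k)$ feasible sets or a $\beta$-obstacle. By~\eqref{eq:necessary}, trying $\beta = 1, 1/2, 1/3, \dotsc$ produces a solution no later than at $\beta = 1/OPT$. This proves the first part of the theorem. The second part follows by choosing $\beta = \eps/(3\chi)$ and using Reduction~\ref{red:costs}.

Choosing instead $p = t = 1$ and $\gamma = 1/(2k+2)$ gives a Hall-type theorem.

\begin{corollary} \label{cor:hall}
If $r(A) \geq 4k(k+1) \cdot d(A)$ for every $A \subseteq \cN$, then a feasible base exists and can be found in polynomial time. In particular, let $V_1, \dotsc, V_m$ be a partition of $\cN$ such that, for every $j$, the union of any $j$ parts contains a feasible set of size $4k(k+1)j$. Then one can find in polynomial time a feasible set that meets every part.
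\end{corollary}

We prove Proposition~\ref{prop:levels} using Algorithm~\ref{alg:levels}. The algorithm keeps a base $G$ in which every element has a non-negative integer \emph{level}. For $S \subseteq G$, we denote by $S^{\leq \ell}$ and $S^{\geq \ell}$ the elements of $S$ of level at most $\ell$ and at least $\ell$, respectively, and we write $h_\ell = |G^{\geq \ell}|$. The algorithm also keeps $pt$ disjoint feasible subsets of $G$, called \emph{colors}, which are arranged in $p$ groups of $t$ colors each. An element of level $\ell$ may only use the colors of group $\ell \bmod p$. An element of $G$ that is in no color is \emph{pending}.

In every iteration the algorithm tries to color a pending element, or a substitute for it in the base. While doing so, it may evict elements of lower levels. If this is impossible, it promotes the pending element to the next level. Intuitively, Lemma~\ref{lem:walk} makes the levels shrink geometrically. An insertion may evict $k$ elements, but these are at least $p$ levels lower, where the population is large enough to absorb them.

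\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Insert or Promote}} \label{alg:levels}
Let $G$ be an arbitrary base, and give all its elements level $0$.\\
Create groups $0, 1, \dotsc, p-1$, each consisting of $t$ empty colors.\\
\While{there is a pending element $g$}
{
	Let $\ell$ be the level of $g$, and let $K \gets \spn(G^{\leq \ell}) \setminus \spn(G^{\leq \ell} - g)$.\\
	\eIf{$C^{\geq \ell} + u \in \cI$ for some $u \in K$ and some color $C$ of group $\ell \bmod p$}
	{
		\emph{Insertion:} replace $g$ with $u$ in $G$, and give $u$ level $\ell$.\\
		Replace $C$ with a maximal feasible subset of $C + u$ that contains $C^{\geq \ell} + u$.
	}
	{
		\emph{Promotion:} increase the level of $g$ to $\ell + 1$.\\
		\lIf{$h_{\ell+1} > \gamma h_\ell$}{\Return{$\cN \setminus \spn(G^{\leq \ell})$}.}
	}
}
\Return{$G$ and the colors}.
\end{algorithm}

Let $A_\ell = \cN \setminus \spn(G^{\leq \ell})$. We begin the analysis by describing how these sets change.

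\begin{observation} \label{obs:flats}
The set $G$ is always a base, and $d(A_\ell) = h_{\ell+1}$ for every $\ell \geq 0$. Moreover, $A_\ell$ is the union of the sets $K$ over all the promotions from level $\ell$ made so far.
\end{observation}
\begin{proof}
Initially, $G$ is a base and all the sets $A_\ell$ are empty. Consider an insertion at level $\ell$. Since $G$ is independent, $K \cap G = \{g\}$. Since $u \in K$, the set $G^{\leq \ell} - g + u$ has the same span as $G^{\leq \ell}$. Thus, the insertion preserves the span of $G^{\leq i}$ for every $i \geq \ell$, and it does not change $G^{\leq i}$ for $i < \ell$. In particular, $G$ remains a base. A promotion from level $\ell$ changes only $G^{\leq \ell}$, whose span loses exactly the elements of $K$. Finally, $d(A_\ell) = m - |G^{\leq \ell}| = h_{\ell+1}$.
\end{proof}

Let $a_\ell$ be the number of insertions made so far at level $\ell$, and let $b_\ell = a_\ell + a_{\ell+p} + a_{\ell+2p} + \dotsb$. In words, $b_\ell$ counts the insertions into group $\ell \bmod p$ at levels $\ell$ and above. The next two lemmata bound this number from both sides.

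\begin{lemma} \label{lem:blocked}
At all times, $r(A_\ell) \leq k b_\ell / t$ for every $\ell \geq 0$.
\end{lemma}
\begin{proof}
Fix a color $C$ of group $\ell \bmod p$. The values taken by $C^{\geq \ell}$ so far form a walk $W_C$. The level of an element does not change while it is colored, so $\len(W_C)$ is the number of insertions into $C$ at levels $\ell$ and above. Hence, we can choose $C$ so that $\len(W_C) \leq b_\ell/t$.

Whenever an element was promoted from level $\ell$, the set $C^{\geq \ell}$ blocked every element of $K$. Observation~\ref{obs:flats} therefore gives $A_\ell \subseteq B(W_C)$, and the claim follows from Lemma~\ref{lem:walk}.
\end{proof}

We say that the state of the algorithm is \emph{balanced} if $h_{\ell+1} \leq \gamma h_\ell$ for every $\ell \geq 0$. The initial state is balanced. An insertion changes no $h_\ell$, and a promotion from level $\ell$ only increases $h_{\ell+1}$. Thus, the state remains balanced until the promotion, if there is one, that makes the algorithm return a set $A_\ell$.

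\begin{lemma} \label{lem:insertions}
In a balanced state, $b_\ell \leq 2h_\ell$ for every $\ell \geq 0$.
\end{lemma}
\begin{proof}
Every insertion at level $\ell$ uses up a pending element of this level. Such an element is created in one of two ways. The first is by reaching level $\ell$, either at initialization or by a promotion, and this has happened exactly $h_\ell$ times. The second is by eviction. An element of level $\ell$ can be evicted only by an insertion at a higher level into the same group. There have been $b_{\ell+p}$ such insertions, and by Observation~\ref{obs:evict} each of them evicted at most $k$ elements. Hence, $a_\ell \leq h_\ell + k b_{\ell+p}$, or equivalently,
\[
	b_\ell \leq h_\ell + (k+1) \cdot b_{\ell+p} \enspace.
\]
Since $b_i = 0$ for all large enough $i$, repeated use of this inequality gives
\[
	b_\ell \leq \sum_{j \geq 0} (k+1)^j \cdot h_{\ell + jp} \leq h_\ell \cdot \sum_{j \geq 0} \big((k+1)\gamma^p\big)^j \leq 2h_\ell \enspace. \qedhere
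\]
\end{proof}

The next lemma completes the proof of Proposition~\ref{prop:levels}, since each iteration takes polynomial time.

\begin{lemma}
Algorithm~\ref{alg:levels} stops within $5m + 1$ iterations. It returns either a base partitioned into $pt$ feasible sets or a $\frac{2k}{\gamma t}$-obstacle.
\end{lemma}
\begin{proof}
In a balanced state, $h_\ell \leq 2^{-\ell} m$. Thus, the number of promotions made so far is $\sum_{\ell \geq 1} h_\ell \leq m$, and by Lemma~\ref{lem:insertions} the number of insertions is at most $\sum_{\ell \geq 0} 2h_\ell \leq 4m$. Every iteration starts in a balanced state, so there are at most $5m+1$ iterations.

If no element is pending at the end, then the colors partition the base $G$. Otherwise, the algorithm returns $A_\ell$ after a promotion from level $\ell$ that made $h_{\ell+1}$ exceed $\gamma h_\ell$. The state was balanced before this promotion, which changed neither $b_\ell$ nor $h_\ell$. Therefore,
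\[
	r(A_\ell) \leq \frac{k b_\ell}{t} \leq \frac{2k h_\ell}{t} < \frac{2k}{\gamma t} \cdot h_{\ell+1} = \frac{2k}{\gamma t} \cdot d(A_\ell) \enspace. \qedhere
\]
\end{proof}

\section{Randomized Algorithm} \label{sec:randomized}

In this section we prove Theorem~\ref{thm:randomized}. Algorithm~\ref{alg:levels} needs $\log k$ groups because every insertion may evict $k$ elements. We avoid this loss by making the colors random, and by fixing all the promotions \emph{before} the colors are drawn.

For an integer $\chi$, let $P_\chi$ be the set of points $x$ in the base polytope of $\cM$ that obey
\begin{equation} \label{eq:lp}
	x(B(W)) \leq k\chi \cdot \len(W) \qquad \text{for every walk } W \enspace.
\end{equation}
By~\eqref{eq:necessary} and Lemma~\ref{lem:walk}, $P_{OPT}$ contains the indicator vector of an optimal base. We do not solve this relaxation. Instead, we show that every point can be either rounded or cut off.

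\begin{proposition} \label{prop:round_or_cut}
There is a randomized polynomial time algorithm that gets an integer $1 \leq \chi \leq n$ and a point $x$ of the base polytope, and with probability at least $1/2$ returns either a base partitioned into $O(k\chi + \log^2 n)$ feasible sets or a walk that violates~\eqref{eq:lp}.
\end{proposition}

Theorem~\ref{thm:randomized} follows by the round-or-cut method~\cite{CFLP00}. Both outcomes in the proposition can be verified, so we may repeat its algorithm until one of them occurs. For $\chi = 1, 2, \dotsc$ we run the ellipsoid method on $P_\chi$. The inequalities~\eqref{eq:lp} have $0/1$ coefficients, and only those with a right hand side of at most $n$ can be violated. Hence, after polynomially many separation queries, the method finds a point of $P_\chi$ or declares that $P_\chi$ is empty~\cite{GLS88}. A query point outside the base polytope can be separated in polynomial time. For any other query point we apply Proposition~\ref{prop:round_or_cut}, and either stop with a solution or answer with the violated inequality. If the method outputs a point of $P_\chi$, then applying the proposition to this point gives a solution. Since $P_{OPT} \neq \varnothing$, we stop at some $\chi \leq OPT$.

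The algorithm of Proposition~\ref{prop:round_or_cut} draws a random base and colors it in rounds. The next lemma describes one round. It says that the elements left uncolored behave like a random sample. The set $Z$ in its statement is used only in the analysis.

\begin{lemma} \label{lem:round}
Let $U \subseteq \cN$, and let $D \geq 8\log_2(2n)$ be an integer. There is a randomized procedure, running in time polynomial in $n$ and $D$, and a set $Z \subseteq U$ determined by its execution, such that the following hold.
\begin{enumerate}
	\item $\Pr[A \subseteq Z] \leq 16^{-|A|}$ for every set $A$.
	\item With probability at least $1 - 1/(16n)$, the procedure returns either a walk $W$ with $|B(W) \cap U| > D \cdot \len(W)$, or $384D$ feasible sets whose union contains $U \setminus Z$.
\end{enumerate}
\end{lemma}

To describe the procedure we need some terminology. A \emph{ticket} is a pair $(u, \ell)$ consisting of an element $u \in U$ and a level $\ell \geq 0$. A \emph{script} is a sequence of distinct tickets. A ticket of a script has \emph{priority} over another if its level is higher, or if their levels are equal and it appears earlier in the script.

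A \emph{run} of a script is the following random process. Every ticket is \emph{drawn}, independently, with probability $q = 1/(32D)$. The run has one step for every ticket. In step $i$, the $i$-th ticket of the script becomes \emph{alive}. We then set $S \gets \varnothing$ and scan all the alive tickets in decreasing order of priority. When the scan reaches $(u, \ell)$, this ticket \emph{dies} if $S$ blocks $u$, whether or not it was drawn. Otherwise, $u$ is added to $S$ if the ticket was drawn. A dead ticket stays dead. The output of the run is the feasible set $S$ at the end of the last step.

\begin{observation} \label{obs:tickets}
Runs have the following properties.
\begin{enumerate}
	\item Whether a ticket dies depends only on the draws of tickets that have priority over it.
	\item Appending a ticket to the script does not decrease the probability that any given ticket dies.
	\item For every level $\ell$, a run yields a walk $W_\ell$ such that $\len(W_\ell)$ is at most the number of drawn tickets of level at least $\ell$, and $|B(W_\ell) \cap U|$ is at least the number of dead tickets of level $\ell$.
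\end{enumerate}
\end{observation}
\begin{proof}
The first property follows by induction along the priority order. The second holds because appending a ticket only adds a step at the end of the run.

For the third, let $S_0 = \varnothing$, and let $S_i$ be the value of $S$ in step $i$ once the tickets of level at least $\ell$ have been scanned. Thus, $S_i$ consists of the elements of the drawn tickets of level at least $\ell$ that are alive after step $i$. Let $W_\ell = (S_0, S_1, \dotsc)$. Since dead tickets stay dead, $S_i \setminus S_{i-1}$ can contain only the element of the $i$-th ticket, and only if this ticket was drawn and has level at least $\ell$. This bounds the length. If a ticket $(u, \ell)$ dies in step $i$, then a subset of $S_i$ blocks $u$, and so $u \in B(W_\ell)$. Finally, distinct tickets of level $\ell$ have distinct elements.
\end{proof}

We call a run \emph{overloaded} if $|B(W_\ell) \cap U| > D \cdot \len(W_\ell)$ for some $\ell$. The \emph{top ticket} of an element is its ticket of highest level in the script. The procedure of Lemma~\ref{lem:round} appears as Algorithm~\ref{alg:round}. All the runs it makes are independent.

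\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Promote, Then Sample}} \label{alg:round}
Start with a script consisting of the tickets $(u, 0)$ for all $u \in U$.\\
\For{$n + 2$ iterations}
{
	Make $\Theta(\log n)$ test runs of the current script.\\
	\lIf{a test run is overloaded}{\Return{a walk $W_\ell$ that shows this}.}
	\eIf{some top ticket $(u, \ell)$ dies in more than $3/8$ of the test runs}
	{Append $(u, \ell+1)$ to the script.}
	{\Return{the outputs of $L = 384D$ new runs of the script}.}
}
\end{algorithm}

The test runs of an iteration estimate the probability that a run is overloaded, and the probability that each top ticket dies. We say that the tests are \emph{accurate} if, in all the iterations, all these estimates are correct up to an additive error of $1/32$. By Hoeffding's inequality, the constant in the number of test runs can be chosen so that this happens with probability at least $1 - 1/(32n)$.

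\begin{lemma} \label{lem:script}
If the tests are accurate, then Algorithm~\ref{alg:round} returns within its $n+2$ iterations.
\end{lemma}
\begin{proof}
Consider an iteration in which no test run is overloaded. A run of the current script is then overloaded with probability at most $1/32$. Let $n_\ell$ be the number of tickets of level at least $\ell$ in this script. In a run that is not overloaded, Observation~\ref{obs:tickets} shows that the number of dead tickets of level $\ell$ is at most $D$ times the number of drawn tickets of level at least $\ell$. In any run, it is at most $n_\ell$. Thus, its expectation is at most $Dq n_\ell + n_\ell/32 = n_\ell/16$.

Every ticket $(u, \ell+1)$ was appended when $(u, \ell)$ had probability at least $1/4$ of dying, and this probability has not decreased since. Hence, the number of tickets of level $\ell+1$ obeys
\[
	n_{\ell+1} - n_{\ell+2} \leq n_\ell/4 \enspace.
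\]
We claim that $n_{\ell+1} \leq n_\ell/2$ for all $\ell$, and prove this by downward induction. For large $\ell$ both sides are $0$. If $n_{\ell+2} \leq n_{\ell+1}/2$, then the left hand side above is at least $n_{\ell+1}/2$, which gives the claim for $\ell$.

In particular, $n_0 = |U| + n_1 \leq |U| + n_0/2$, so at most $|U| \leq n$ tickets have been appended before the iteration considered. It follows that if iteration $n+2$ is reached, then one of its test runs is overloaded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
If the algorithm does not make the final $L$ runs, let $Z = \varnothing$. Otherwise, condition on the final script. Call an element \emph{lucky} if its top ticket survives in at least $L/4$ of the final runs. Let $Z$ be the set of lucky elements whose top ticket is not drawn in any of the final runs in which it survives. Every lucky element outside $Z$ belongs to one of the returned sets.

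To prove the first property, reveal the draws ticket by ticket in decreasing order of priority, for all the $L$ runs together. When we reach the top ticket of $u$, Observation~\ref{obs:tickets} shows that we already know in which runs it survives. Given everything revealed so far, $u$ joins $Z$ with probability at most $(1-q)^{L/4} \leq e^{-3} < 1/16$. Whether it joins is determined once the draws of this ticket are revealed. Multiplying these conditional probabilities over $u \in A$ proves the property.

For the second property, suppose that the tests are accurate. By Lemma~\ref{lem:script}, the algorithm either returns a walk of the required kind or makes the final runs. In the latter case, every top ticket survives in each final run, independently, with probability at least $1/2$. By Hoeffding's inequality, the probability that some element is not lucky is at most $n e^{-L/8} \leq 1/(32n)$. Adding the probability that the tests are not accurate completes the proof.
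\end{proof}

It remains to combine the rounds. We use the swap rounding procedure of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ10}. Given a point $x$ of the base polytope, it produces in polynomial time a random base $G$ such that $\Pr[A \subseteq G] \leq \prod_{u \in A} x_u$ for every set $A$.

\begin{proof}[Proof of Proposition~\ref{prop:round_or_cut}]
Draw such a base $G$, and let $U_1 = G$. For $i = 1, 2, \dotsc, T$, where $T = \lceil \log_2(2n) \rceil$, apply the procedure of Lemma~\ref{lem:round} to $U_i$ with
\[
	D_i = \left\lceil \max\left\{\frac{6k\chi}{16^{i-1}},\ 8\log_2(2n)\right\} \right\rceil \enspace.
\]
If it returns a walk, stop and output this walk. If it returns feasible sets, let $U_{i+1}$ be the part of $U_i$ that they do not cover. If $U_{T+1} = \varnothing$, then $G$ is covered by $\sum_{i} 384D_i = O(k\chi + \log^2 n)$ feasible sets, and removing repeated and superfluous elements turns them into a partition of $G$.

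Let $Z_i$ be the set $Z$ of round $i$, or the empty set if this round is not reached. Let $Q_i = G \cap Z_1 \cap \dotsb \cap Z_{i-1}$. The first property of Lemma~\ref{lem:round} holds conditioned on the earlier rounds, and therefore
\begin{equation} \label{eq:product}
	\Pr[A \subseteq Q_i] \leq \prod_{u \in A} \frac{x_u}{16^{i-1}} \qquad \text{for every set } A \enspace.
\end{equation}
We now bound the probabilities of three bad events.
\begin{itemize}
	\item \emph{The second property of Lemma~\ref{lem:round} fails in some round.} This has probability at most $T/(16n) \leq 1/8$.
	\item \emph{The set $Q_{T+1}$ is not empty.} By~\eqref{eq:product}, this has probability at most $n \cdot 16^{-T} \leq 1/16$.
	\item \emph{Some round $i$ and some walk $W$ obeying~\eqref{eq:lp} have $|B(W) \cap Q_i| > D_i \cdot \len(W)$.} A walk of length $0$ blocks nothing. Fix $i$ and such a walk of length $w \geq 1$, and let $s = D_i w$. Summing~\eqref{eq:product} over the subsets of $B(W)$ of size $s$ gives
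	\[
		\Pr[|B(W) \cap Q_i| \geq s] \leq \frac{1}{s!}\left(\frac{x(B(W))}{16^{i-1}}\right)^{s} \leq \left(\frac{e k\chi w}{16^{i-1} s}\right)^{s} \leq \left(\frac{e}{6}\right)^s \leq (2n)^{-8w} \enspace.
	\]
	It suffices to consider elementary walks. An elementary walk of length $w$ has at most $2w$ steps, each specified by one element, so there are at most $(2n)^{2w}$ such walks. Thus, this event has probability at most $T \cdot \sum_{w \geq 1} (2n)^{-6w} \leq 1/16$.
\end{itemize}
With probability at least $3/4$, none of these events occurs. In this case $U_i \subseteq Q_i$ for every set $U_i$ that is defined. If round $i$ returns a walk $W$, then $|B(W) \cap Q_i| > D_i \cdot \len(W)$, and so $W$ violates~\eqref{eq:lp}. If no round returns a walk, then $U_{T+1} \subseteq Q_{T+1} = \varnothing$.
\end{proof}

\section{Conclusion}

We have shown that $k$-extendibility alone gives approximation ratios that are independent of $n$ for covering, as it does for packing. The optimal asymptotic ratio for base covering is $\Theta(k)$, and the optimal absolute ratio lies between $\Omega(k)$ and $O(k \log k)$.

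The main question left open is whether the additive term in Theorem~\ref{thm:randomized} can be removed. Our analysis needs the promotions to be independent of the colors, and it is not clear how to keep this independence while repairing the few elements that a run leaves uncolored. It would also be interesting to know whether the factor $4k(k+1)$ in Corollary~\ref{cor:hall} can be reduced to $O(k)$ in polynomial time, and whether Theorem~\ref{thm:main} has a semi-streaming version that makes few passes.

\begin{thebibliography}{99}
\small

\bibitem{AAMPZ26} M. Adamczyk, S. Arndt, B. Moseley, K. Pruhs and M. Zlatin. Matroid contention resolution with concentration. arXiv:2607.09268, 2026.

\bibitem{AB06} R. Aharoni and E. Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.}, 358, 2006.

\bibitem{AH00} R. Aharoni and P. Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory}, 35, 2000.

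\bibitem{A16} C. Annamalai. Finding perfect matchings in bipartite hypergraphs. In \emph{SODA}, 2016.

\bibitem{AMPSZ26} S. Arndt, B. Moseley, K. Pruhs, C. Swamy and M. Zlatin. Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture. arXiv:2604.03735, 2026.

\bibitem{CFLP00} R. Carr, L. Fleischer, V. Leung and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem{CVZ10} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.

\bibitem{E65} J. Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.

\bibitem{E70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.

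\bibitem{FH19} M. Feldman and R. Haba. Almost optimal semi-streaming maximization for $k$-extendible systems. arXiv:1906.04449, 2019.

\bibitem{FHK17} M. Feldman, C. Harshaw and A. Karbasi. Greed is good: Near-optimal submodular maximization via greedy optimization. In \emph{COLT}, 2017.

\bibitem{FSZ16} M. Feldman, O. Svensson and R. Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem{FM12} A. Frank and Z. Mikl\'os. Simple push-relabel algorithms for matroids and submodular flows. \emph{Japan J. Indust. Appl. Math.}, 29, 2012.

\bibitem{GH20} A. Graf and P. Haxell. Finding independent transversals efficiently. \emph{Combin. Probab. Comput.}, 29, 2020.

\bibitem{GLS88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{H95} P. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.}, 11, 1995.

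\bibitem{J76} T. Jenkyns. The efficacy of the ``greedy'' algorithm. In \emph{Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1976.

\bibitem{KH78} B. Korte and D. Hausmann. An analysis of the greedy heuristic for independence systems. \emph{Ann. Discrete Math.}, 2, 1978.

\bibitem{LOSZ20} A. Linhares, N. Olver, C. Swamy and R. Zenklusen. Approximate multi-matroid intersection via iterative refinement. \emph{Math. Program.}, 183, 2020.

\bibitem{M06} J. Mestre. Greedy in approximation algorithms. In \emph{ESA}, 2006.

\bibitem{List26} A simple polynomial-time list coloring algorithm for intersection of matroids. arXiv:2612.48690.

\bibitem{Tensor26} Improved guarantees for matroid-intersection coloring using tensor products. arXiv:2612.37264.

\end{thebibliography}

\appendix

\section{Algorithm for Online Arrivals} \label{app:online}

In this appendix the elements of a $k$-extendible system arrive one by one in an adversarial order. The algorithm may query only elements that have arrived, and after every arrival it must hold a coloring of all of them. It may change the colors of earlier elements. We denote by $OPT$ the optimal number of colors for the elements seen so far, which is not known to the algorithm.

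\begin{proposition} \label{prop:online}
There is a deterministic polynomial time online algorithm that always uses at most $16k(\lceil \log_2 k \rceil + 4) \cdot OPT$ colors, and makes at most $n/2$ recolorings during the first $n$ arrivals, for every $n$.
\end{proposition}
\begin{proof}
For the free matroid, Algorithm~\ref{alg:levels} always has $G = \cN$ and $K = \{g\}$. We can therefore feed elements to it one at a time. Each new element joins $G$ at level $0$, and the loop is then run until no element is pending. Feeding an element only increases $h_0$, so it keeps the state balanced, and the proofs of Section~\ref{sec:algorithm} apply without change.

We use $\gamma = 1/2$ and $p = \lceil \log_2 k \rceil + 4$, and work in phases, starting with $t = 4$. Arriving elements join a queue, from which they are fed to the current copy of the algorithm. If this copy returns an obstacle, the phase \emph{fails}. Its colors are then frozen, its pending elements go back to the queue, and a new copy starts with new colors and with $t$ doubled. By~\eqref{eq:necessary}, a phase can fail only if $t < 4k \cdot OPT$. Thus, $t < 8k \cdot OPT$ at all times, and the number of colors in all the phases together is less than $16kp \cdot OPT$.

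Suppose that $m_i$ elements are fed in phase $i$. Only insertions at levels $p$ and above cause evictions. By Lemma~\ref{lem:insertions}, the number of evictions in the phase is therefore at most
\[
	k \cdot \sum_{\ell \geq p} 2h_\ell \leq 4k \cdot 2^{-p} m_i \leq m_i/4 \enspace.
\]
A promotion requires $t \geq 4$ non-empty colors, so a failed phase has $m_i \geq 4$. Every element that such a phase sends back to the queue was either evicted or was the last one fed. Hence, it sends back at most $m_i/4 + 1 \leq m_i/2$ elements. This gives $\sum_i m_i \leq n + \sum_i m_i/2$, and so $\sum_i m_i \leq 2n$. The total number of evictions is thus at most $n/2$, and an element changes its color only after an eviction.
\end{proof}

\section{Inapproximability} \label{app:hardness}

In this appendix we prove Theorem~\ref{thm:hardness}. Let $a \geq 4$ be a large even integer, and let $n = ka^2/2$. Put every element in one of the parts $O_1, \dotsc, O_a$, independently and uniformly at random. For every set $S$ and every $i$, define
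\[
	f_i(S) = |S \setminus O_i| + \min\{|S \cap O_i|, a\} + \frac{\max\{|S \cap O_i| - a, 0\}}{k} \enspace.
\]
We declare $S$ feasible if $f_i(S) \leq 2a$ for some $i$. Note that every set of size at most $2a$ is feasible.

\begin{lemma}
The system is $k$-extendible for every outcome of the partition.
\end{lemma}
\begin{proof}
Adding an element to a set increases $f_i$ by at least $1/k$ and by at most $1$. In particular, subsets of feasible sets are feasible. Let $S \subseteq T \in \cI$ and $u \notin T$ obey $S + u \in \cI$. If $|T \setminus S| \leq k$, take $Y = T \setminus S$. Otherwise, let $Y$ consist of any $k$ elements of $T \setminus S$. Then $f_i((T \setminus Y) + u) \leq f_i(T)$ for every $i$.
\end{proof}

\begin{lemma} \label{lem:hidden}
Every fixed set $S$ with $|S| > 2a$ is feasible with probability at most $a e^{-a/4}$.
\end{lemma}
\begin{proof}
Suppose that $f_i(S) \leq 2a$. Then $|S \cap O_i| > a$, since otherwise $f_i(S) = |S|$. This implies $|S \setminus O_i| < a$, and so more than half of $S$ lies in $O_i$. The expected size of $S \cap O_i$ is at most $|S|/4$. By Hoeffding's inequality, the event therefore has probability at most $e^{-|S|/8} \leq e^{-a/4}$ for each $i$.
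\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Each part has expected size $ka/2$. By the Chernoff bound, with probability $1 - o(1)$ every part has size at most $ka$. In this case every part is feasible, and $OPT \leq a$.

Fix the random bits of an algorithm, and run it, up to its polynomial query bound, with an oracle that accepts exactly the sets of size at most $2a$. Its queries and the color classes it outputs form a polynomial number of sets that do not depend on the partition. By Lemma~\ref{lem:hidden}, with probability $1 - o(1)$ none of these sets is both feasible and of size greater than $2a$. The algorithm then behaves in the same way on the real system. Its output is a valid coloring only if all its classes have size at most $2a$, which requires at least $n/(2a) = ka/4$ colors.

Since $a = \Theta(\sqrt{n})$ and $\alpha < k/4$, this number exceeds $\alpha a + o(\sqrt{n})$ for large $a$. Thus, the algorithm succeeds on the random system with probability $o(1)$, and hence there is a fixed system on which it succeeds with probability less than $1/2$.
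\end{proof}

\end{document}
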